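\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Coded Placement Approach for Multiaccess Caching Networks via Formal Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the multiaccess coded caching system of Hachem et al., which has $N$ files, $K$ cache-nodes of size $M$ on a cycle, and $K$ users that each read $L$ consecutive cache-nodes. At $t=KM/N$, Cheng et al.\ achieved the load $\frac{K-tL}{t+1}$. Wan et al.\ recently lowered it to $\frac{(K-tL)(K-tL+t)}{K(t+1)}$, the optimum for the same uncoded placement. We give a scheme with coded placement whose load does not depend on $K$. For every fixed $L\geq2$ and $0<M/N<1/L$, it is strictly below both loads once $K$ is large, and its ratio to the load of Wan et al.\ can be arbitrarily close to $1/2$. The scheme uses formal derivatives over a finite ring to turn one broadcast into a private message for every cache-node, and a convolutional code to design these messages. For $LM/N\geq1-1/L$ its load is $\frac{N}{LM}-1$, which is within a factor $1+2/K$ of the optimum over all schemes when $N>K^2/2$. For $LM/N\geq1/2$ and large $N$, it is optimal within a factor $1.072(1+1/L)$.
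\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{aches} filled during quiet hours reduce the traffic of a network during busy hours. Maddah-Ali and Niesen (MN) \cite{MN} showed that they also create multicast opportunities. In their shared-link model, a server with $N$ files broadcasts to $K$ users, each of which owns a cache of $M$ files. The \emph{load} is the worst-case size of the broadcast, measured in files. For integer $t=KM/N$, the MN scheme has load $\frac{K-t}{t+1}$. It is optimal under uncoded placement when $N\geq K$ \cite{WTP}, and optimal among all schemes when $M\geq N/2$ and $N$ is large \cite{YMA}.

\subsection{Multiaccess caching}
Hachem et al.\ \cite{HKD} moved the caches from the users to $K$ cache-nodes on a cycle, and let each user read $L$ consecutive nodes. A user then sees up to $LM$ files' worth of data, but shares most of it with its neighbours. A basic question is how the load compares with that of private caches of size $LM$, namely $\frac{K-tL}{tL+1}$.
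\begin{itemize}
\item The load $\frac{K-tL}{t+1}$ was achieved in \cite{HKD} for $L\mid K$, and by Cheng et al.\ \cite{CWLZC} for all $K$ and $L$. Other schemes with uncoded placement appear in \cite{RK,SPE,SR,RK2,WCW}. In particular, \cite{RK2} improves on \cite{CWLZC}, and \cite{SPE} matches the load of private caches when $K=tL+1$.
\item The closest work to this paper is by Wan, Wei, Cheng and Caire \cite{WWCC}. They determined the optimal delivery for the placement used in \cite{RK,CWLZC,RK2}, and proved it optimal within a factor of $2$ under uncoded placement. To our knowledge, theirs is the best load known for general parameters.
\item Coded placement was used at $M=N/L$ in \cite{HKD} and for very small caches in \cite{NR2,CLK}. Converse bounds for arbitrary placement were given in \cite{HKD,NR}. The optimal load for $L=K-2$ and $LM/N\geq1-1/K$ was found in \cite{VRJ}.
\end{itemize}

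\subsection{Contribution and paper organization}
By \cite{WWCC}, any further improvement needs a different placement. We use an MDS placement over a finite ring that carries formal derivatives. The delivery has two parts.

First, we show that a broadcast of size $R$ can give \emph{every} cache-node an arbitrary linear message of size $RM/N$, however large $K$ is. Yao and Jafar \cite{YJ} found such a $K$-independent cost for linear computation broadcast with generic side information and generic demands, using asymptotic interference alignment. Our messages are not generic, because they must be aligned with neighbouring caches. The product rule handles arbitrary messages exactly and at finite length. The idea of giving each node its own independent variables comes from the repair of MDS codes \cite{CJMRS,YB}.

Second, we design the messages by a periodic convolutional code whose generators have length $L$. The dimension count behind it is modelled on Forney's minimal bases \cite{Forney}.

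The resulting load improves on \cite{CWLZC,WWCC}. For $LM/N\geq1-1/L$ it shows that cyclic access is asymptotically as good as private caches of size $LM$, although it uses $L$ times less storage.

Section~\ref{sec:model} gives the model and the earlier results that we need. Section~\ref{sec:main} states the main results. Sections~\ref{sec:scheme} and~\ref{sec:code} construct the scheme, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in the Appendices.

\subsection*{Notations}
We write $[a:b]=\{a,\ldots,b\}$, $[b]=[1:b]$ and $(x)^+=\max\{x,0\}$. An \emph{interval} is a set $[a:b]\subset\mathbb{Z}$, and its \emph{span} is $b-a$. The field with $q$ elements is $\F_q$. For vectors over a commutative ring, $\ip{\ba}{\bw}=\sum_ha_hw_h$. Entropies are measured in files.

\section{System Model and Related Works}\label{sec:model}
\subsection{The original caching model}
The server holds independent uniform files $W_1,\ldots,W_N$ of equal size, where $N\geq K$. A scheme has two phases.
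\begin{itemize}
\item Placement phase: cache $k\in[K]$ stores a function $Z_k$ of the files, of size at most $M$ files. The function is chosen before the demands are known.
\item Delivery phase: given the demands $(d_1,\ldots,d_K)\in[N]^K$, the server broadcasts a message $X$ of size at most $R$ files. User $k$ must recover $W_{d_k}$ from $X$ and $Z_k$.
\end{itemize}
We will use the following converse, which holds for arbitrary placement.
\begin{lemma}[{\cite[Theorem 4]{YMA}}]\rm\label{lem:YMA}
Let $n\in[K-1]$, $\alpha=\lfloor\frac{N-1}{K-n}\rfloor$ and $\beta=N-\alpha(K-n)$. If $\beta+\alpha\frac{K-2n-1}{2}\leq0$, then every shared-link scheme satisfies
\[
R\geq\frac{2K-n+1}{n+1}-\frac{K(K+1)}{n(n+1)}\cdot\frac MN .
\]
\end{lemma}

\subsection{Multiaccess coded caching model}
In the $(K,L,M,N)$ multiaccess problem, $Z_c$ is stored at cache-node $c$. User $k$ decodes from $X$ and $Z_k,\ldots,Z_{k+L-1}$. We index users, demands and cache-nodes by all integers, and indices congruent modulo $K$ denote the same object. Let $R^\star$ be the infimum of the load over all schemes and file sizes. Since $R^\star=0$ for $M\geq N/L$ \cite{HKD}, we assume $M<N/L$.
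\begin{lemma}[{\cite[Theorem 1]{CWLZC}}]\rm\label{lem:CWLZC}
For $M=Nt/K$ with $t\in[0:\lfloor K/L\rfloor]$, the load $R_{\rm CWLZC}=\frac{K-tL}{t+1}$ is achievable.
\end{lemma}
\begin{lemma}[{\cite[Theorem 1]{WWCC}}]\rm\label{lem:WWCC}
For the same memory sizes, the optimal load under the placement of \cite{CWLZC} is
\[
R_{\rm WWCC}=\frac{(K-tL)(K-tL+t)}{K(t+1)}\leq R_{\rm CWLZC}.
\]
\end{lemma}

\section{Main Results}\label{sec:main}
\subsection{Main results and performance analysis}
From now on $L\geq2$, and $M/N$ is rational with $\frac1K\leq\frac MN<\frac1L$. Define
\[
g=\frac NM-L,\qquad \varepsilon=1-\frac{LM}{N}=\frac{g}{L+g},\qquad
\Phi_s=\sum_{j=0}^{s-1}(g-j)=\frac{s(2g-s+1)}{2}.
\]
The following theorem is proved in Sections~\ref{sec:scheme} and~\ref{sec:code}.
\begin{theorem}\rm\label{th:main}
For the $(K,L,M,N)$ multiaccess coded caching problem, a zero-error linear scheme with finite file size achieves the load
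\begin{equation}\label{eq:R1}
R_1=\max\left\{\max_{s\in[\lceil g\rceil]}\frac{s(2g-s+1)}{2(L+s-1)},\ \ g-2L+3\right\}.
\end{equation}
\end{theorem}
The first term in \eqref{eq:R1} gives the maximum when $g\leq4L-6$, i.e., when $M\geq\frac{N}{5L-6}$, and the second term gives it otherwise. This fact and the comparisons below are proved in Appendix~\ref{app:compare}.
\begin{itemize}
\item Comparison to Lemmas~\ref{lem:CWLZC} and~\ref{lem:WWCC} for large $K$. At $M=Nt/K$ we have $R_{\rm WWCC}=\frac{t}{t+1}\cdot\frac{g(g+1)}{L+g}$, while
\begin{equation}\label{eq:cmp1}
R_1<\frac{g(g+1)}{L+g}.
\end{equation}
Thus, for every fixed $L$ and $M/N$, we have $R_1<R_{\rm WWCC}\leq R_{\rm CWLZC}$ once $K$ is large. For example, at $M=\frac{N}{L+1}$ these three loads tend to $\frac1L$, $\frac{2}{L+1}$ and $1$.
\item Comparison to Lemmas~\ref{lem:CWLZC} and~\ref{lem:WWCC} for finite $K$. We have
\begin{equation}\label{eq:cmp2}
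R_1<R_{\rm WWCC}\quad\text{if } t\geq4\text{ and }3\leq K-tL\leq(4L-6)t .
\end{equation}
\item Comparison to all uncoded placements. If $K\geq L+2$ and $M=\frac N{L+1}$, every scheme with uncoded placement has load
\begin{equation}\label{eq:cmp3}
R\geq\frac{4}{3(L+1)} .
\end{equation}
This exceeds $R_1=1/L$ for $L\geq4$, so coded placement is necessary to reach $R_1$.
\end{itemize}

The next theorem compares $R_1$ with the optimum over all schemes, including nonlinear ones. It is proved in Appendix~\ref{app:opt}.
\begin{theorem}\rm\label{th:opt}
For the $(K,L,M,N)$ multiaccess coded caching problem, the following hold.
\begin{enumerate}
\item If $\frac{LM}{N}\geq1-\frac1L$ and $N>K^2/2$, then
\[
R^\star\leq R_1=\frac{N}{LM}-1\leq\Big(1+\frac2K\Big)R^\star .
\]
\item Fix $K$, $L$ and $M/N$. Then $\limsup_{N\to\infty}R_1/R^\star\leq2$. If $\frac MN\geq\frac1{5L-6}$, then also
\begin{equation}\label{eq:gap}
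\limsup_{N\to\infty}\frac{R_1}{R^\star}\leq\Big(1+\frac1L\Big)\frac{2}{1+\sqrt{1-\varepsilon^2}} .
\end{equation}
\end{enumerate}
\end{theorem}
The last fraction in \eqref{eq:gap} is below $1.25$ on the stated range, and below $1.072$ when $LM/N\geq1/2$.

When $r=N/M$ is an integer, call a placement \emph{locally MDS} if each cache-node stores a function of size $1/r$ of each file separately, and any $r$ consecutive cache-nodes determine every file. Our placement is of this kind. Appendix~\ref{app:placement} shows that our delivery is asymptotically optimal for it.
\begin{theorem}\rm\label{th:placement}
Fix $L$ and an integer $r=N/M$ with $L<r\leq5L-6$. As $K\to\infty$, every scheme with a locally MDS placement has load at least $(1-O(K^{-1/2}))R_1$.
\end{theorem}

\begin{remark}\rm
Theorem~\ref{th:main} does not improve on Lemma~\ref{lem:WWCC} at every point. The latter can be better when $t$ is small or $K-tL\leq2$, as in the first column of Table~\ref{tab:num}. Memory sharing achieves the lower convex envelope of both. Our subpacketization, given in Section~\ref{sub:placement}, is exponential in $K$ for fixed $M/N$, and much larger than those of \cite{CWLZC,WWCC}.
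\end{remark}

\begin{table}[ht]
\centering
\caption{Loads for $K=120$ and $L=4$. The last row is the larger of \eqref{eq:lbMN}, where it applies, and \eqref{eq:lb}.}\label{tab:num}
\begin{tabular}{|l|ccccccc|}\hline
$t=KM/N$&2&6&10&12&15&20&24\\ \hline
$R_{\rm CWLZC}$&37.33&13.71&7.273&5.538&3.750&1.905&0.960\\
$R_{\rm WWCC}$&35.47&11.66&5.455&3.877&2.344&0.952&0.384\\
$R_1$&51.00&11.00&3.750&2.571&1.500&0.600&0.250\\ \hline
Converse, $N\to\infty$&26.60&6.80&3.000&2.100&1.250&0.500&0.247\\ \hline
\end{tabular}
\end{table}

\subsection{Sketch of the proposed scheme in Theorem~\ref{th:main}}
Take $L=2$, $M/N=1/4$ and any $K\geq4$. Each file is a vector $\bw_n\in\A^4$, where $\A$ is a finite ring of truncated polynomials.
\begin{itemize}
\item \textbf{Step 1.} Cache-node $c$ stores $\ip{\ba_c}{\bw_n}$ for all $n$. Any four consecutive vectors $\ba_c$ form a basis, and each entry of each $\ba_c$ contains its own variable.
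\item \textbf{Step 2.} Suppose that cache-node $c$ could also be given the private message
\[
T_c=\ip{\ba_{c-1}}{\bw_{d_c}}+\ip{\ba_{c+1}}{\bw_{d_{c-1}}}.
\]
By cancelling cached terms, user $k$ would obtain $\ip{\ba_{k-1}}{\bw_{d_k}}$ from $T_k$ and $\ip{\ba_{k+2}}{\bw_{d_k}}$ from $T_{k+1}$. Together with its two cached symbols of $\bw_{d_k}$, these determine the file.
\item \textbf{Step 3.} Let $D_k$ be the directional derivative with $D_k\ba_k=\ba_{k-1}$, $D_k\ba_{k+1}=\ba_{k+2}$, and $D_k\ba_c=\mathbf 0$ for the other nodes $c$. The server sends the single vector $X=\sum_{k\in[K]}D_k\bw_{d_k}$. By the product rule,
\[
T_c=\sum_{k\in[K]}D_k\ip{\ba_c}{\bw_{d_k}}-\ip{\ba_c}{X},
\]
so $T_c$ can be computed from $X$ and $Z_c$.
\end{itemize}
The load is $1$. As $K$ grows, the loads in Lemmas~\ref{lem:CWLZC} and~\ref{lem:WWCC} tend to $2$ and $3/2$, while $R^\star\to1$ if $N>K^2/2$.

\section{Proof of Theorem~\ref{th:main}}\label{sec:scheme}
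Write $M/N=u/r$ in lowest terms, so that $Lu<r\leq Ku$, and put $b=r-Lu=gu$. Choose a positive integer $m$ such that $y=mR_1$ is an integer. Let $q>Ku$ be a power of $2$.

\subsection{Placement strategy for cache-nodes}\label{sub:placement}
Define the finite commutative ring
\[
\A=\F_q[x_{i,h}:i\in[Ku],\,h\in[r]]\,/\,(x_{i,h}^2:i\in[Ku],\,h\in[r]),
\]
and call its elements \emph{symbols}. The square of a symbol equals the square of its constant term, so a symbol with nonzero constant term is invertible. In characteristic $2$, every formal partial derivative $\partial$ satisfies $\partial(x_{i,h}^2f)=x_{i,h}^2\,\partial f$. Hence the partial derivatives $\partial_{i,h}$ are well-defined $\F_q$-linear maps on $\A$, and they obey the product rule.

Choose distinct $\omega_1,\ldots,\omega_{Ku}\in\F_q$ and let
\[
\ba_i=(\omega_i^{h-1}+x_{i,h})_{h\in[r]}\in\A^r,\qquad i\in[Ku].
\]
Extend the indices to $\mathbb{Z}$ by $\ba_{i+Ku}=\ba_i$. Any $r$ consecutive vectors $\ba_i$ form an invertible matrix, since the constant term of its determinant is a nonzero Vandermonde determinant.

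File $W_n$ consists of $m$ vectors $\bw_{n,1},\ldots,\bw_{n,m}\in\A^r$, that is, of $mr2^{Kur}$ elements of $\F_q$. Cache-node $c$ stores
\[
Z_c=\big(\ip{\ba_i}{\bw_{n,p}}:\ i\in[(c-1)u+1:cu],\ n\in[N],\ p\in[m]\big).
\]
Its size is $Num/(mr)=M$ files.

\subsection{Symbols retrievable to users}
User $k$ reads the inner products with $\ba_i$ for $i\in[(k-1)u+1:(k+L-1)u]$. The next $b$ indices form the set
\[
\mathcal B_k=[(k+L-1)u+1:(k-1)u+r],
\]
and the two ranges together contain $r$ consecutive indices. Note that $\mathcal B_{k+1}$ is $\mathcal B_k$ shifted by $u$. So for each $j\in\mathbb{Z}$ the set
\[
\mathcal G_j=\{k\in\mathbb{Z}:j\in\mathcal B_k\}
\]
is an interval or is empty.

For $j\in\mathbb{Z}$, let $\bv_j\in\A^r$ be the unique vector with $\ip{\ba_j}{\bv_j}=1$ and $\ip{\ba_i}{\bv_j}=0$ for $j-r<i<j$. When $i$ and $j$ range over the same interval of at most $r$ indices, the matrix $(\ip{\ba_i}{\bv_j})$ is triangular with unit diagonal. We use this twice.

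First, fix a user $k$. Let $\bw'_{n,p}$ be the vector that has the same inner products as $\bw_{n,p}$ with the $\ba_i$ read by the user, and inner product $0$ with $\ba_i$ for $i\in\mathcal B_k$. The user can compute $\bw'_{n,p}$. There are symbols $z_{n,j,p}$ such that
\begin{equation}\label{eq:decomp}
\bw_{n,p}=\bw'_{n,p}+\sum_{j\in\mathcal B_k}z_{n,j,p}\bv_j .
\end{equation}
Indeed, triangularity lets us choose them so that both sides have equal inner products with $\ba_i$ for $i\in\mathcal B_k$. The vectors $\bv_j$ in the sum are orthogonal to the $\ba_i$ read by the user. So the two sides agree on $r$ consecutive vectors $\ba_i$, and are equal.

Second, let $\mathcal E_c=[cu+1:(c-1)u+r]$. By triangularity there are vectors $\mathbf f_{c,j}\in\A^r$, $j\in\mathcal E_c$, with
\begin{equation}\label{eq:dual}
\ip{\mathbf f_{c,j}}{\bv_j}=1,\qquad \ip{\mathbf f_{c,j}}{\bv_{j'}}=0\quad\text{for }j'\in\mathcal E_c\setminus\{j\}.
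\end{equation}
We take $\mathbf f_{c+K,j+Ku}=\mathbf f_{c,j}$. Note that $\mathcal B_k\subseteq\mathcal E_c$ whenever $c\in[k:k+L-1]$.

\subsection{Transformation of private messages into one broadcast}
\begin{proposition}\rm\label{prop:broadcast}
Let $\mathbf t_1,\ldots,\mathbf t_K\in\A^{uy}$ be arbitrary $\A$-linear functions of the library, with coefficients known to all parties. There is a broadcast $X$ of $ry$ symbols such that, for every $c\in[K]$, $\mathbf t_c$ is an $\F_q$-linear function of $X$ and $Z_c$.
\end{proposition}
\begin{proof}
It suffices to treat $y=1$ and repeat $y$ times. Number the $u$ entries of $\mathbf t_c$ by $i\in[(c-1)u+1:cu]$. Write entry $i$ as $\sum_{n,p}\ip{\bm\xi^{n,p}_i}{\bw_{n,p}}$, where $\bm\xi^{n,p}_i=(\xi^{n,p}_{i,h})_{h\in[r]}\in\A^r$. Define
\[
D_{n,p}=\sum_{i\in[Ku]}\sum_{h\in[r]}\xi^{n,p}_{i,h}\,\partial_{i,h},
\]
acting on vectors entry by entry. This operator obeys the product rule, and $D_{n,p}\ba_i=\bm\xi_i^{n,p}$. The server sends $X=\sum_{n,p}D_{n,p}\bw_{n,p}\in\A^r$. Then
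\[
\sum_{n,p}\ip{\bm\xi^{n,p}_i}{\bw_{n,p}}=\sum_{n,p}D_{n,p}\ip{\ba_i}{\bw_{n,p}}-\ip{\ba_i}{X},
\]
and the right side is computed from $Z_c$ and $X$.
\end{proof}

\subsection{Delivery strategy}
It remains to choose the messages $\mathbf t_c$. A \emph{coordinate at position $k\in\mathbb{Z}$} is a triple $(k,j,p)$ with $j\in\mathcal B_k$ and $p\in[m]$. It stands for one of the $bm$ symbols that user $k$ needs. An indexed family is \emph{periodic} if it is unchanged when all user and node indices are shifted by $K$ and all indices $j$ by $Ku$. The following proposition is proved in Section~\ref{sec:code}.
\begin{proposition}\rm\label{prop:code}
There are periodic families of
\begin{itemize}
\item matrices $\bm\Theta_{k,c}$ over $\F_q$, for $c\in[k:k+L-1]$, with rows indexed by $\mathcal B_k\times[m]$ and $uy$ columns, and
\item vectors $\bm\tau_c^{k,j,p}\in\F_q^{uy}$, for $c\in\mathbb{Z}$ and each coordinate $(k,j,p)$,
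\end{itemize}
such that for every coordinate $(k,j,p)$ and every $k'\in\mathcal G_j$,
\begin{equation}\label{eq:impulse}
\sum_{c=k'}^{k'+L-1}\bm\Theta_{k',c}\,\bm\tau_c^{k,j,p}=
\begin{cases}\mathbf e_{j,p},&k'=k,\\ \mathbf 0,&k'\neq k.\end{cases}
\end{equation}
Here $\mathbf e_{j,p}$ is the unit vector with index $(j,p)$.
\end{proposition}
Given the demands, define
\[
\mathbf t_c=\sum_{j\in\mathcal E_c}\ \sum_{k\in\mathcal G_j}\ \sum_{p\in[m]}\ip{\mathbf f_{c,j}}{\bw_{d_k,p}}\,\bm\tau_c^{k,j,p}\ \in\A^{uy}.
\]
Periodicity gives $\mathbf t_{c+K}=\mathbf t_c$. The server sends the broadcast of Proposition~\ref{prop:broadcast} for $\mathbf t_1,\ldots,\mathbf t_K$.

User $k'$ obtains $\mathbf t_c$ for each $c\in[k':k'+L-1]$. Write every $\bw_{n,p}$ as in \eqref{eq:decomp} for this user. After subtracting the contribution of the known vectors $\bw'_{n,p}$, the user is left, by \eqref{eq:dual}, with
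\[
\widetilde{\mathbf t}_c=\sum_{j\in\mathcal B_{k'}}\ \sum_{k\in\mathcal G_j}\ \sum_{p\in[m]}z_{d_k,j,p}\,\bm\tau_c^{k,j,p}.
\]
Every $j$ in this sum satisfies $k'\in\mathcal G_j$. Hence \eqref{eq:impulse} gives
\[
\sum_{c=k'}^{k'+L-1}\bm\Theta_{k',c}\,\widetilde{\mathbf t}_c=\sum_{j\in\mathcal B_{k'}}\sum_{p\in[m]}z_{d_{k'},j,p}\,\mathbf e_{j,p}.
\]
The user thus learns all $z_{d_{k'},j,p}$ and recovers $W_{d_{k'}}$ from \eqref{eq:decomp}. The demands need not be distinct. The load is $ry/(mr)=R_1$, which proves Theorem~\ref{th:main}.

\section{Proof of Proposition~\ref{prop:code}}\label{sec:code}
We construct a code with one block of coordinates per user. Its parity checks allow the pattern on the right side of \eqref{eq:impulse}, and each of its generators is supported on the $L$ users of one cache-node.

\subsection{Generation of the parity checks}
Put $\ell=L-1$, $\nu=g-R_1$ and $\sigma=\lceil\nu\rceil$. Every term in \eqref{eq:R1} is less than $g$, and $R_1>0$. So $0<\nu\leq2\ell-1$ and $\sigma\leq\lceil g\rceil$. Define the integers
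\[
\kappa=um\nu=bm-uy,\qquad \kappa_1=\cdots=\kappa_{\sigma-1}=um,\qquad \kappa_\sigma=\kappa-(\sigma-1)um,
\]
and $\kappa_e=0$ for $e>\sigma$. The $\kappa_e$ are nonincreasing, at most $um$, and sum to $\kappa$. Let $\Delta=\sum_e e\kappa_e$. By \eqref{eq:R1} with $s=\sigma$,
\[
\Delta=um\Big(\sigma\nu-\frac{\sigma(\sigma-1)}2\Big)=um(\Phi_\sigma-\sigma R_1)\leq um\ell R_1=\ell uy .
\]
Since the $\kappa_e$ are nonincreasing, also $\Delta\leq\frac{\sigma+1}{2}\kappa\leq\ell\kappa$. Therefore
\begin{equation}\label{eq:eta}
\eta:=\kappa+\Delta/\ell\leq\min\{bm,2\kappa\}.
\end{equation}

A \emph{word} assigns an element of $\F_q$ to each coordinate, with finitely many nonzero values. To each interval $\mathcal J$ of span $e\in[\sigma]$ we attach $\kappa_e$ linear forms on words, called \emph{checks}. These checks may involve only the coordinates $(k,j,p)$ with
\begin{equation}\label{eq:adm}
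k\in\mathcal J\quad\text{and}\quad\mathcal J\not\subseteq\mathcal G_j .
\end{equation}
Such coordinates are called \emph{admissible} for $\mathcal J$. A check \emph{meets} a set if its interval does. The next lemma follows from \eqref{eq:eta} and Hall's theorem, and is proved in Appendix~\ref{app:hall}.
\begin{lemma}\rm\label{lem:hall}
Let $\mathcal I$ be an interval of $\ell$ positions. The checks that meet $\mathcal I$ can be matched to distinct admissible coordinates at positions in $\mathcal I$.
\end{lemma}
Treat the admissible coefficients of the checks as a periodic family of indeterminates. Consider the matrix whose rows are the checks meeting $\mathcal I$ and whose columns are the coordinates in $\mathcal I$. Its nonzero entries are distinct indeterminates, because $\ell<K$. By Lemma~\ref{lem:hall}, it has a minor that uses all rows and is a nonzero multilinear polynomial.

Up to periodicity there are $K$ choices of $\mathcal I$. The product of their minors has degree at most $K<q$ in each indeterminate, so it is nonzero at some point over $\F_q$. Fix the coefficients at such a point. Then the following property holds.
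\begin{itemize}
\item[(P)] For every interval $\mathcal I$ of $\ell$ positions, the checks meeting $\mathcal I$ are linearly independent on the coordinates in $\mathcal I$. Hence any word can be changed on $\mathcal I$ so that all these checks vanish. The values of the other checks do not change.
\end{itemize}
A \emph{codeword} is a word on which every check vanishes.

\subsection{Generation of $\bm\Theta_{k,c}$}
Consider the $\kappa$ checks whose intervals have left endpoint $c$. They meet $[c-\ell+1:c]$ only in $c$, so by (P) they are independent on the coordinates at position $c$. Let $\mathcal N_c$ be the space of words supported at position $c$ on which they vanish. Its dimension is $bm-\kappa=uy$.

If a check does not vanish on a word in $\mathcal N_c$, its interval contains $c$ and does not start there, so it contains $c-1$. By (P) with $\mathcal I=[c-\ell:c-1]$, every word in $\mathcal N_c$ therefore extends to a codeword supported on $[c-L+1:c]$.

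Extending a basis of $\mathcal N_c$ gives a linear map $\Gamma_c$ from $\F_q^{uy}$ to the codewords supported on $[c-L+1:c]$. The block of $\Gamma_c(\bm\tau)$ at position $c$ ranges over all of $\mathcal N_c$. Choose the maps $\Gamma_c$ periodically, and let $\bm\Theta_{k,c}\bm\tau$ be the block of $\Gamma_c(\bm\tau)$ at position $k$.

\subsection{Generation of $\bm\tau_c^{k,j,p}$}
Fix a coordinate $(k,j,p)$ and write $\mathcal G_j=[k_1:k_2]$. Start with the word that is $1$ at this coordinate and $0$ elsewhere. By \eqref{eq:adm}, every check that does not vanish on it meets $\{k_1-1,k_2+1\}$. Apply (P) first on $[k_2+1:k_2+\ell]$ and then on $[k_1-\ell:k_1-1]$. The second step sets to zero every check that it can affect. So the result is a codeword that agrees with the initial word on $\mathcal G_j$.

The last nonzero block of a codeword, say at position $c$, lies in $\mathcal N_c$. Subtracting a suitable $\Gamma_c(\bm\tau_c)$ gives a codeword that vanishes at all positions $\geq c$. Repeat until the remainder vanishes at all positions $\geq k_1$, and set the unused $\bm\tau_c$ to zero. Then $\sum_c\Gamma_c(\bm\tau_c)$ agrees with the initial word on $\mathcal G_j$. This is \eqref{eq:impulse} with $\bm\tau_c^{k,j,p}=\bm\tau_c$. Making these choices for $k\in[K]$ and extending them periodically completes the proof.

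\section{Conclusion}\label{sec:conclusion}
We constructed a multiaccess caching scheme with coded placement whose load does not depend on the number of users. With many users, it is below the loads of \cite{CWLZC,WWCC} at every memory ratio in $(0,1/L)$. With many users and files, it is asymptotically optimal among all schemes for $LM/N\geq1-1/L$. The exact tradeoff at smaller memory remains open, as does reaching the same load with a practical subpacketization.

\appendices
\section{Proof of Theorem~\ref{th:opt}}\label{app:opt}
\subsection{Proof of the first statement}
The condition on $M$ says that $g\leq\frac L{L-1}$. For $s\geq2$, the inequality $\frac{\Phi_s}{L+s-1}\leq\frac gL$ is equivalent to $g\leq\frac{Ls}{2(L-1)}$, so it holds. Also $g-\frac gL\leq1\leq2L-3$. Thus $R_1=\frac gL=\frac{K-\rho}{\rho}$, where $\rho=KLM/N\geq K/2$.

We claim that, whenever $\rho\geq K/2$ and $N>K^2/2$,
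\begin{equation}\label{eq:lbMN}
R^\star\geq\frac{K-\rho}{\rho+1}.
\end{equation}
If $\rho>K-1$, this follows from the cut-set bound $R^\star\geq1-\rho/K$, which is \eqref{eq:finiteN} below with $J=1$. Otherwise, view a multiaccess scheme as a shared-link scheme with caches of size $LM$, and apply Lemma~\ref{lem:YMA} with $n=\lceil\rho\rceil$. Its hypothesis holds because $K-2n-1\leq-1$, $\beta\leq K-n$ and $\alpha\geq2(K-n)$. The resulting bound is the value at $\rho$ of the chord of the convex function $x\mapsto\frac{K-x}{x+1}$ over $[n-1,n]$. This proves \eqref{eq:lbMN}, and so $R_1/R^\star\leq1+1/\rho\leq1+2/K$.

\subsection{Proof of the second statement}
We use the sequential argument of \cite{YMA}. Its counterpart for uncoded multiaccess placement is \cite[Theorem 2]{WWCC}. Let $J\leq K-L$, and let the demands be distinct. Write $Z_{[a:b]}=(Z_a,\ldots,Z_b)$. The chain rule and decodability give
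\[
R\geq H(X)\geq\sum_{j=0}^{J-1}H\big(W_{d_{j+1}}\mid Z_{[1:L+j]},W_{d_1},\ldots,W_{d_j}\big).
\]
The files are independent, so the quantities $I(W_n;Z_{[1:L+j]}\mid W_{d_1},\ldots,W_{d_j})$ for the other $N-j$ files sum to at most $(L+j)M$. Averaging over the demands yields
\begin{equation}\label{eq:finiteN}
R^\star\geq\sum_{j=0}^{J-1}\Big(1-\frac{(L+j)M}{N-j}\Big).
\end{equation}
Take $J=\lceil g\rceil$ and define $\phi(x)=\sum_{j\geq0}(x-j)^+$. Then
\begin{equation}\label{eq:lb}
\liminf_{N\to\infty}R^\star\geq R_{\rm LB}:=\frac{\phi(g)}{L+g}.
\end{equation}
On $x\geq0$, the function $\phi$ interpolates $x(x+1)/2$ linearly between integers, so $\phi(x)\geq x(x+1)/2$. With \eqref{eq:cmp1}, this gives $R_1<2R_{\rm LB}$.

Away from the integers, $x\phi'(x)=x\lceil x\rceil\leq2\phi(x)$. Hence $\phi(x)/x^2$ is nonincreasing for $x>0$. Now let $g\leq4L-6$, so that $R_1=\Phi_s/(L+s-1)$ for some $s\in[\lceil g\rceil]$. Put $\theta=(g-s)^+/g$. Then
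\[
\Phi_s=\phi(g)-\phi(\theta g)\leq(1-\theta^2)\phi(g),\qquad L+s\geq(L+g)(1-\varepsilon\theta).
\]
It follows that $R_1/R_{\rm LB}\leq(1+\frac1L)\frac{1-\theta^2}{1-\varepsilon\theta}$. Finally, with $\zeta=\sqrt{1-\varepsilon^2}$,
\[
2(1-\varepsilon\theta)-(1+\zeta)(1-\theta^2)=\big(\theta\sqrt{1+\zeta}-\sqrt{1-\zeta}\big)^2\geq0,
\]
which proves \eqref{eq:gap}.

\section{Proof of Theorem~\ref{th:placement}}\label{app:placement}
Let $d_k=k$ for $k\in[K]$. Put $B=\lfloor\sqrt K\rfloor$ and $P=\lfloor K/(B+r)\rfloor$. The cycle contains $P$ disjoint arcs of $B+r$ users. By independence, the set $\mathcal V$ of files requested in one of these arcs satisfies $I(X;\mathcal V)\leq R/P$. After relabelling, this arc is $[B+r]$.

Choose $s\in[g]$ with $R_1=\Phi_s/\lambda$, where $\lambda=L+s-1<r$. In a locally MDS placement, the pieces of a file at $r$ consecutive nodes are independent, each with entropy $1/r$. Therefore
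\[
\psi(i,h):=I(X;Z_i\mid Z_{[i-h:i-1]},\mathcal V)=H(Z_i\mid\mathcal V)-H(Z_i\mid X,Z_{[i-h:i-1]},\mathcal V)
\]
is nondecreasing in $h\in[0:r-1]$ and lies between $0$ and $R$. For $k\in[B]$, the chain rule and decodability give
\begin{align}
\frac{\Phi_s}{r}&=\sum_{j=0}^{s-1}H\big(W_{k+j}\mid Z_{[k:k+L-1+j]},W_k,\ldots,W_{k+j-1}\big)\nonumber\\
&\leq I(X;Z_{[k:k+\lambda-1]},\mathcal V)\leq\frac RP+\sum_{h=0}^{\lambda-1}\psi(k+h,h).\label{eq:window}
\end{align}
Let $\bar\psi_h=\frac1B\sum_{k\in[B]}\psi(k+h,h)$. The chain rule gives $\sum_{h<r}\bar\psi_h\leq R$. For $h<h'<r$, monotonicity and a shift of the summation index give $\bar\psi_h\leq\bar\psi_{h'}+rR/B$. So the mean of $\bar\psi_0,\ldots,\bar\psi_{\lambda-1}$ is at most $R/r+rR/B$. Averaging \eqref{eq:window} over $k$ yields
\[
\Phi_s\leq R\,(\lambda+r^3/B+r/P),
\]
and the theorem follows.

\section{Proof of \eqref{eq:cmp1}, \eqref{eq:cmp2} and \eqref{eq:cmp3}}\label{app:compare}
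We first compare the two terms of \eqref{eq:R1}. The inner maximum is unchanged if $s$ ranges over all positive integers, because $\Phi_s\leq\Phi_{\lceil g\rceil}$. With $\nu_0=2L-3$,
\[
\Phi_s-(g-\nu_0)(L+s-1)=s\nu_0-\frac{s(s-1)}2-(g-\nu_0)(L-1).
\]
The maximum over $s$ is $(L-1)(2\nu_0-g)$, attained at $s=\nu_0$. So the first term of \eqref{eq:R1} is at least the second exactly when $g\leq4L-6$.

\subsection{Proof of \eqref{eq:cmp1}}
For $s\in[\lceil g\rceil]$ we have $\Phi_s\leq sg$. Since $s<g+1$, we also have $\frac{s}{L+s-1}<\frac{g+1}{L+g}$. For the second term of \eqref{eq:R1},
\[
\frac{g(g+1)}{L+g}=g-L+1+\frac{L(L-1)}{L+g}>g-2L+3 .
\]

\subsection{Proof of \eqref{eq:cmp2}}
Here $g=(K-tL)/t\leq4L-6$. If $g<1$, then $R_1=g/L$, and $R_1<R_{\rm WWCC}$ is equivalent to $(K-tL)(L-1-1/t)>L$. This holds because $3(L-5/4)>L$.

For $g\geq1$ we show that $R_1\leq\frac34\cdot\frac{g(g+1)}{L+g}$, which suffices since $\frac t{t+1}>\frac34$. We need
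\[
2s(2g-s+1)\,\frac{L+g}{L+s-1}\leq3g(g+1),\qquad s\in[\lceil g\rceil].
\]
The left side decreases in $L$. If $g\leq2$, replace $L$ by $2$. The cases $s=1$ and $s=2$ then become $g\geq1$ and $g^2-3g+8\geq0$. If $g\geq2$, replace $L$ by its lower bound $(g+6)/4$. The inequality becomes
\[
2(5g+6)s^2-2(4g+3)(g+2)s+3g(g+1)(g+2)\geq0 .
\]
Its discriminant in $s$ is $-4(g+2)(14g^3+10g^2-21g-18)$, which is negative for $g\geq2$.

\subsection{Proof of \eqref{eq:cmp3}}
Consider a bit stored at $t'$ cache-nodes. Let $\mathcal D$ be the set of users that cannot read it, so $|\mathcal D|\geq K-t'L$. Let $n_i$ count the $k\in[K]$ with $k,k+i\in\mathcal D$ modulo $K$. We claim that
\[
2n_1+n_{L+1}\geq2|\mathcal D|-t'.
\]
This is clear if $\mathcal D$ is empty or contains all users. Otherwise, suppose that the users outside $\mathcal D$ form $a$ maximal arcs. Then $n_1=|\mathcal D|-a$. At least $2a-t'$ of these arcs are served by exactly one of the $t'$ nodes, and so contain exactly $L$ users. Hence $n_{L+1}\geq2a-t'$, and the claim follows.

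Suppose that users $k\neq k'$ request different files. By the acyclic index coding bound \cite{WTP}, $R$ is at least the fraction of $W_{d_k}$ unavailable to $k$, plus the fraction of $W_{d_{k'}}$ unavailable to both users. Average this over $k$ and over ordered pairs of distinct files, taking $k'=k+1$ with weight $2/3$ and $k'=k+L+1$ with weight $1/3$. With $\mathbb E$ denoting the average over all bits of the library, we have $\mathbb E[t']\leq KM/N$ and
\[
R\geq\frac1K\,\mathbb E\Big[|\mathcal D|+\frac{2|\mathcal D|-t'}{3}\Big]\geq\frac{5-(5L+1)M/N}{3}=\frac4{3(L+1)} .
\]

\section{Proof of Lemma~\ref{lem:hall}}\label{app:hall}
Let $\mathcal F$ be the family of intervals with span in $[\sigma]$ that meet $\mathcal I$. Give an interval of span $e$ the weight $\kappa_e$, and write $\mathrm{wt}$ for total weight. Then $\mathrm{wt}(\mathcal F)=\sum_e\kappa_e(\ell+e)=\ell\eta$. The members that have a given $k\in\mathcal I$ as an endpoint have total weight $2\kappa$.

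Let $A_i$ be the weight of the members with exactly $i$ endpoints in $\mathcal I$. Then $A_0+A_1+A_2=\ell\eta$ and $A_1+2A_2=2\kappa\ell$, so
\begin{equation}\label{eq:A}
A_2=A_0+\ell(2\kappa-\eta).
\end{equation}

By Hall's theorem, it suffices to show for each $\mathcal H\subseteq\mathcal F$ that at least $\mathrm{wt}(\mathcal H)$ coordinates in $\mathcal I$ are admissible for some member of $\mathcal H$. A coordinate admissible for an interval is admissible for every larger interval. So we may assume that $\mathcal H$ is closed under taking subintervals that lie in $\mathcal F$.

For $k\in\mathcal I$, let $\delta(k)$ be the weight of the members of $\mathcal H$ with endpoint $k$. Let $[k-\alpha:k]$ and $[k:k+\beta]$ be the longest such members on each side, with $\alpha=0$ or $\beta=0$ if there is none. Then $\delta(k)\leq um(\alpha+\beta)$. A coordinate $(k,j,p)$ is admissible for one of these two intervals unless $j\in\mathcal B_{k-\alpha}\cap\mathcal B_{k+\beta}$. By \eqref{eq:eta}, the number of admissible coordinates at position $k$ is thus at least
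\[
m\min\{b,u(\alpha+\beta)\}\geq\min\{\eta,\delta(k)\}.
\]
It remains to prove $\mathrm{wt}(\mathcal H)\leq\sum_{k\in\mathcal I}\min\{\eta,\delta(k)\}$. With $\mathcal T=\{k\in\mathcal I:\delta(k)<\eta\}$, this reads
\begin{equation}\label{eq:hall}
\mathrm{wt}(\mathcal F\setminus\mathcal H)\geq\sum_{k\in\mathcal T}(\eta-\delta(k)).
\end{equation}
Let $C_i$ be the weight of the members of $\mathcal F\setminus\mathcal H$ with exactly $i$ endpoints in $\mathcal T$. Since $C_1+2C_2=\sum_{k\in\mathcal T}(2\kappa-\delta(k))$, inequality \eqref{eq:hall} is equivalent to
\begin{equation}\label{eq:hall2}
C_2\leq C_0+|\mathcal T|(2\kappa-\eta).
\end{equation}
If $C_2=0$, this follows from \eqref{eq:eta}.

Suppose $C_2>0$. Then some subinterval of $\mathcal I$ lies in $\mathcal F\setminus\mathcal H$. A member of $\mathcal F$ with no endpoint in $\mathcal I$ contains $\mathcal I$, so it also lies outside $\mathcal H$. Hence $C_0\geq A_0$.

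Define $\pi(x)=\sum_e\kappa_e(x-e)^+$. This function is convex, with $\pi(0)=0$ and $\pi(\ell)=A_2$. The $i$-th and $(i+e)$-th smallest elements of $\mathcal T$ are at distance at least $e$, and the weights are nonincreasing in the span. Therefore $C_2\leq\pi(|\mathcal T|)$. By convexity and \eqref{eq:A},
\[
C_2\leq\frac{|\mathcal T|}{\ell}A_2\leq A_0+|\mathcal T|(2\kappa-\eta)\leq C_0+|\mathcal T|(2\kappa-\eta).
\]
This proves \eqref{eq:hall2} and the lemma.

\begin{thebibliography}{99}
\bibitem{MN} M. A. Maddah-Ali and U. Niesen, Fundamental limits of caching, \emph{IEEE Trans. Inform. Theory}, vol. 60, no. 5, pp. 2856--2867, 2014.
\bibitem{WTP} K. Wan, D. Tuninetti, and P. Piantanida, An index coding approach to caching with uncoded cache placement, \emph{IEEE Trans. Inform. Theory}, vol. 66, no. 3, pp. 1318--1332, 2020.
\bibitem{YMA} Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, Characterizing the rate-memory tradeoff in cache networks within a factor of 2, \emph{IEEE Trans. Inform. Theory}, vol. 65, no. 1, pp. 647--663, 2019.
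\bibitem{HKD} J. Hachem, N. Karamchandani, and S. N. Diggavi, Coded caching for multi-level popularity and access, \emph{IEEE Trans. Inform. Theory}, vol. 63, no. 5, pp. 3108--3141, 2017.
\bibitem{CWLZC} M. Cheng, K. Wan, D. Liang, M. Zhang, and G. Caire, A novel transformation approach of shared-link coded caching schemes for multiaccess networks, arXiv:2012.04483, 2020.
\bibitem{RK} K. S. Reddy and N. Karamchandani, Rate-memory trade-off for multi-access coded caching with uncoded placement, \emph{IEEE Trans. Commun.}, vol. 68, no. 6, pp. 3261--3274, 2020.
\bibitem{SPE} B. Serbetci, E. Parrinello, and P. Elia, Multi-access coded caching: gains beyond cache-redundancy, in Proc. \emph{IEEE ITW}, 2019.
\bibitem{SR} S. Sasi and B. S. Rajan, An improved multi-access coded caching with uncoded placement, arXiv:2009.05377, 2020.
\bibitem{RK2} K. S. Reddy and N. Karamchandani, Structured index coding problem and multi-access coded caching, arXiv:2012.04705, 2020.
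\bibitem{WCW} J. Wang, M. Cheng, and Y. Wu, Multi-access coded caching with optimal rate and linear subpacketization under PDA and consecutive cyclic placement, arXiv:2209.02987, 2022.
\bibitem{WWCC} K. Wan, H. Wei, M. Cheng, and G. Caire, The exact optimal delivery scheme for the cyclically $L$-separated placement in multi-access coded caching, arXiv:2611.21006, Nov. 2026.
\bibitem{NR2} K. K. K. Namboodiri and B. S. Rajan, Multi-access coded caching with coded placement, in Proc. \emph{IEEE WCNC}, 2022.
\bibitem{CLK} Z. Chen, N. Liu, and W. Kang, A cyclic placement strategy for multi-access coded caching, arXiv:2312.04922, 2023.
\bibitem{NR} K. K. K. Namboodiri and B. S. Rajan, An improved lower bound for multi-access coded caching, arXiv:2201.09127, 2022.
\bibitem{VRJ} K. P. Vijith Kumar, B. K. Rai, and T. Jacob, The optimal rate memory tradeoff in multi-access coded caching: large cache size, in Proc. \emph{IEEE ITW}, 2023.
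\bibitem{YJ} Y. Yao and S. A. Jafar, On the generic capacity of $K$-user symmetric linear computation broadcast, \emph{IEEE Trans. Inform. Theory}, vol. 70, no. 5, pp. 3693--3717, 2024.
\bibitem{CJMRS} V. R. Cadambe, S. A. Jafar, H. Maleki, K. Ramchandran, and C. Suh, Asymptotic interference alignment for optimal repair of MDS codes in distributed storage, \emph{IEEE Trans. Inform. Theory}, vol. 59, no. 5, 2013.
\bibitem{YB} M. Ye and A. Barg, Explicit constructions of high-rate MDS array codes with optimal repair bandwidth, \emph{IEEE Trans. Inform. Theory}, vol. 63, no. 4, 2017.
\bibitem{Forney} G. D. Forney, Jr., Minimal bases of rational vector spaces, with applications to multivariable linear systems, \emph{SIAM J. Control}, vol. 13, no. 3, 1975.
\end{thebibliography}
\end{document}
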